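\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{Linking signs and geodesic vector fields on flat 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Becker. The first says that a geodesic vector field on a complete flat 3-manifold other than $\E^3$ lifts to a vector field tangent to a family of parallel planes. We deduce it from the observation that three fibers of a line fibration with linearly independent directions have equal linking signs, and we determine exactly when the planes can be chosen to descend to the manifold. The second characterizes the conformally Reeb fields among the geodesic vector fields on closed orientable flat 3-manifolds and identifies their contact structures. Here one implication follows by averaging over a 2-torus, and the other by a rotation through a constant angle.
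\end{abstract}

\maketitle

\section{Introduction}

A unit vector field $X$ on a Riemannian manifold is \emph{geodesic} if $\nabla_XX=0$. Its flow lines then form an oriented one-dimensional \emph{geodesic foliation}, and every such foliation arises in this way. On the round $3$-sphere these foliations are the great circle fibrations classified by Gluck and Warner \cite{gw}. On Euclidean space $\E^3$ they are the \emph{line fibrations} studied by Salvai \cite{salvai} and Harrison \cite{h16,h21}. Following \cite{h21}, we call a line fibration \emph{one-parameter} if it is tangent to a foliation of $\E^3$ by parallel planes.

Becker \cite{becker} proved two theorems about geodesic vector fields on flat $3$-manifolds, and the purpose of this note is to give simpler proofs of both. All manifolds are connected, and references to \cite{becker} are to the arXiv version. The first theorem is the following.

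\begin{thm}\label{thm:planes}
Let $X$ be a geodesic vector field on a complete flat $3$-manifold $M\neq\E^3$.
\begin{itemize}
\item[(a)] The lift of $X$ to $\E^3$ defines a one-parameter fibration.
\item[(b)] The field $X$ is tangent to a two-dimensional totally geodesic foliation of $M$, unless $\nabla X=0$ and the holonomy group of $M$ contains a rotation of order greater than $2$ (possibly infinite). In that case there is no such foliation.
\end{itemize}
\end{thm}

\begin{rmk}
(i) Theorem 1 of \cite{becker} is stated without the exception in (b), and what is proved there is (a). The exception cannot be dropped. It occurs for $X=\partial_z$ on the quotient of $\E^3$ by a screw motion of angle $\pi/2$ about the $z$-axis, since a quarter turn preserves no vertical plane direction.

(ii) The proof in \cite{becker} treats translations and irrational screw motions separately, with further cases in each. A second route, noted there, goes through Harrison's structure theory of line fibrations \cite[Theorem 1(d) and Lemma 17]{h21}.
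\end{rmk}

Our proof, in Section \ref{sec:planes}, handles all isometries at once and uses only the continuity of $X$. Its tool is the classical linking sign of two oriented skew lines, see \cite{vd}. Harrison \cite[Section 2]{h16} observed that this sign is constant in a fibration without parallel fibers, and he used a change of the sign in the No Canyon Lemma of \cite{h21}. We show that in an arbitrary line fibration, any three fibers with independent directions link pairwise with the same sign. On the other hand, moving one of these fibers far in the two opposite directions by a deck transformation produces both signs.

The second theorem concerns contact geometry. A $1$-form $\alpha$ on a $3$-manifold is a \emph{contact form} if $\alpha\wedge\drm\alpha$ has no zeros. Its kernel is then a \emph{contact structure}, and its \emph{Reeb vector field} $R_\alpha$ is given by $i_{R_\alpha}\drm\alpha=0$ and $\alpha(R_\alpha)=1$. We say that $X$ is \emph{conformally Reeb} for $\alpha$ if it is the product of $R_\alpha$ with a positive function. A geodesic vector field $Y$ \emph{induces} a contact structure if $Y^\perp$ is one. For the contact structures induced on $\E^3$, see \cite{h21,bg}.

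By Bieberbach's theorem (see \cite{wolf}), a closed flat $3$-manifold is isometric to a quotient $T^3/\Gamma$, where $T^3=\E^3/\Lambda$ is a flat torus and $\Gamma$ is a finite group of isometries acting freely. We allow any such presentation, and we mark lifts to $T^3$ by a subscript $T$.

\begin{thm}\label{thm:reeb}
Let $M=T^3/\Gamma$ be a closed oriented flat $3$-manifold and $X$ a geodesic vector field on $M$. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ is conformally Reeb for some contact form $\alpha$.
\item[(ii)] Some geodesic vector field $Y$ on $M$ induces a contact structure $\xi$ transverse to $X$.
\end{itemize}
If these conditions hold, there is a fibration $\zeta\colon T^3\to\R/\Z$ by totally geodesic $2$-tori with the following property. For all $\alpha$ as in {\rm(i)} and $Y$ as in {\rm(ii)}, the fields $X_T$ and $Y_T$ are tangent to the fibers, and both $\ker\alpha_T$ and $\xi_T$ are isotopic to
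\[
\ker\bigl(\sin(c\,\zeta)\,\mc{E}^1+\cos(c\,\zeta)\,\mc{E}^2\bigr),
\qquad c=\frac{\vol_X\,|\Gamma|}{A}\in2\pi\Z\setminus\{0\}.
\]
Here $A$ is the area of a fiber, $\vol_X$ is the volume of $X$, and $(\mc{E}^1,\mc{E}^2,\mc{E}^3)$ is a positive parallel orthonormal coframe with $\mc{E}^3$ a positive multiple of $\drm\zeta$.
\end{thm}

The volume is recalled in Section \ref{sec:convex}. Theorem \ref{thm:reeb} is \cite[Theorem 2]{becker}, with `isotopic' in place of `diffeomorphic'. The base circle must have length $1$ for the displayed formula to hold, so we use $\R/\Z$ rather than $\R/2\pi\Z$. As in \cite{becker}, there is the following consequence.

\begin{cor}\label{cor:std}
If a geodesic vector field on a closed flat $3$-manifold is conformally Reeb for $\alpha$, then the lift of $\ker\alpha$ to $\R^3$ is diffeomorphic to $\ker(\drm z+x\,\drm y)$.
\end{cor}

Becker's proof of Theorem \ref{thm:reeb} passes through a third condition, a bound on how far the direction of $X$ may turn backwards \cite[Proposition 7]{becker}. He derives the bound from Stokes' theorem on suitable cylinders, constructs $Y$ from it by hand, and then adapts the construction to $\Gamma$. These steps are not needed in Section \ref{sec:reeb}. We obtain $Y$ by averaging $\alpha$ over the fibers of $\zeta$, and it is automatically $\Gamma$-invariant. Torus averaging and torus-invariant forms are standard tools, see \cite[Section 3]{cv} and \cite[Section 2]{ghs}. For the converse we keep Becker's idea of rescaling an invariant contact form and solving the resulting period condition by the intermediate value theorem. The simplification there is that it suffices to rotate the given $Y$ through a constant angle. The averaging over $\Gamma$ and the computation of the volume also follow \cite{becker}. No result of \cite{becker} or \cite{h21} is assumed.

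\section{Proof of Theorem \ref{thm:planes}}\label{sec:planes}

Let $X$ be a continuous unit vector field on $\E^3$ that is constant along each line $\ell_p:=p+\R X(p)$. Any two of these \emph{fibers} are equal or disjoint. Set
\[
\lambda(p,q):=\det\bigl(p-q,\,X(p),\,X(q)\bigr).
\]
This function is continuous and symmetric, and it does not change when $p$ or $q$ slides along its fiber. It vanishes exactly when $\ell_p$ and $\ell_q$ are coplanar. Since distinct fibers do not meet,
\begin{equation}\label{eq:zero}
\lambda(p,q)=0\quad\Longleftrightarrow\quad X(p)=\pm X(q).
\end{equation}
The sign of a non-zero $\lambda(p,q)$ is the \emph{linking sign} of the two fibers.

\begin{lemma}\label{lem:link}
If $X(p),X(q),X(r)$ are linearly independent, then $\lambda(p,r)$ and $\lambda(q,r)$ are non-zero and have the same sign.
\end{lemma}

\begin{proof}
Expand $p-q$ in the basis $X(p),X(q),X(r)$. By sliding $p$ and $q$ along their fibers we can remove the first two components, so that $p$ and $q$ lie on a line $m$ with direction $X(r)$. If $X(s)=\pm X(r)$ for some $s\in m$, then $m$ is a fiber. As it contains $p$, this gives $X(p)=\pm X(r)$, which is false. By \eqref{eq:zero}, the continuous function $\lambda(\,\cdot\,,r)$ therefore has no zero on $m$.
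\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planes}]
(a) The universal cover of $M$ is $\E^3$, and we denote the lifted vector field by $X$ again. Take a non-trivial deck transformation $\gamma$, with linear part $Q\in O(3)$. Since $\R^3=\ker(\id-Q)\oplus\operatorname{im}(\id-Q)$, we can choose the origin so that $\gamma(p)=Qp+v$ with $Qv=v$. Here $v\neq0$, because $\gamma$ has no fixed point. For $k\in\Z$ we have
\[
\gamma^kp=Q^kp+kv,\qquad X(\gamma^kp)=Q^kX(p).
\]
As $O(3)$ is compact, there are integers $k_j\to\infty$ with $Q^{\pm k_j}\to\id$.

Suppose that there are points $p,q,r$ with $X(p),X(q),X(r)$ linearly independent. Since $v\neq0$, we may label them so that $D:=\det(v,X(p),X(r))\neq0$. Let $k=\pm k_j$ with $j$ large. Then $X(\gamma^kp),X(q),X(r)$ are still independent, so by Lemma \ref{lem:link} the number $\lambda(\gamma^kp,r)$ has the sign of $\lambda(q,r)$, for both signs of $k$. However,
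\[
\frac{\lambda(\gamma^kp,r)}{k}=\det\Bigl(v+\frac{Q^kp-r}{k},\,Q^kX(p),\,X(r)\Bigr)\longrightarrow D\qquad(j\to\infty),
\]
so its signs for $k=k_j$ and $k=-k_j$ are opposite. This contradiction shows that all values of $X$ lie in one linear plane $P$, which proves (a).

(b) If $X$ is not constant, its values span $P$. The holonomy group, which consists of the linear parts of the deck transformations, then preserves $P$, and the foliation by translates of $P$ descends to $M$.

Now let $X$ be a constant vector $u$. The holonomy group fixes $u$, so it is a subgroup $G$ of $O(u^\perp)\cong O(2)$. The leaves of a two-dimensional totally geodesic foliation of $\E^3$ are disjoint, hence parallel, affine planes. Thus the desired foliation of $M$ exists if and only if $G$ preserves a line in $u^\perp$. A rotation of order greater than $2$ preserves no line. If $G$ contains no such rotation, then $G\subset\{\pm\id,\pm S\}$ for some reflection $S$, and $G$ preserves the axis of $S$.
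\end{proof}

\section{Volume and convexity}\label{sec:convex}

Let $X$ be a geodesic vector field on a closed oriented Riemannian $3$-manifold with volume form $\mu$. The dual $1$-form $X^\flat$ satisfies $X^\flat(X)=1$ and $i_X\drm X^\flat=0$, and the \emph{volume} of $X$ is
\[
\vol_X:=\int X^\flat\wedge\drm X^\flat .
\]
Any other $1$-form with these two properties gives the same integral \cite{g22}, but we shall not need this fact.

Let $\mc{C}_+$ and $\mc{C}_-$ be the sets of $1$-forms $\alpha$ such that
\[
\alpha(X)>0\quad\text{and}\quad\drm\alpha=h\,i_X\mu
\]
for a function $h>0$ or $h<0$, respectively. The following is a form of the convexity argument in \cite[Proposition 2.1]{g22} and \cite[Lemma 5 and Proposition 6]{becker}.

\begin{lemma}\label{lem:convex}
A $1$-form $\alpha$ is a contact form for which $X$ is conformally Reeb if and only if $\alpha\in\mc{C}_+\cup\mc{C}_-$. Each of the sets $\mc{C}_\pm$ is convex, and is preserved by averaging over a compact group of orientation-preserving isometries that preserve $X$.
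\end{lemma}

\begin{proof}
The equation $i_X\drm\alpha=0$ says that $\drm\alpha=h\,i_X\mu$ for some function $h$, and then $\alpha\wedge\drm\alpha=h\,\alpha(X)\,\mu$. This gives the first claim. The functions $\alpha(X)$ and $h$ depend linearly on $\alpha$, and pulling back $\alpha$ by one of the isometries pulls back these two functions. So convex combinations and averages keep their signs.
\end{proof}

We shall also use Gray's stability theorem \cite[Theorem 2.2.2]{g08}: on a closed manifold, the kernels of a smooth path of contact forms are isotopic.

\section{Proof of Theorem \ref{thm:reeb}}\label{sec:reeb}

By Theorem \ref{thm:planes}(a), the lift to $\E^3$ of a geodesic vector field on $M$ is tangent to a family of parallel planes. The fibers in any one of these planes are disjoint, hence parallel, so the field is constant on each plane by continuity. Choose positive orthonormal coordinates $(x,y,z)$ in which the planes are horizontal. Then the field and its dual $1$-form are
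\[
V_\theta:=\sin\theta(z)\,\partial_x+\cos\theta(z)\,\partial_y,\qquad
\alpha_\theta:=\sin\theta(z)\,\drm x+\cos\theta(z)\,\drm y
\]
for a smooth function $\theta\colon\R\to\R$. Conversely, every $V_\theta$ is geodesic. For functions $\varphi$ and $\rho$ of $z$ we have $\drm(\rho\,\alpha_\varphi)=\drm z\wedge(\rho'\alpha_\varphi+\rho\,\varphi'\alpha_{\varphi+\pi/2})$, and therefore
\begin{gather}
\alpha_\varphi(V_\theta)=\cos(\varphi-\theta),\qquad
\alpha_\varphi\wedge\drm\alpha_\varphi=\varphi'\,\drm x\wedge\drm y\wedge\drm z,\label{eq:contact}\\
i_{V_\theta}\drm(\rho\,\alpha_\varphi)=\bigl(\rho\,\varphi'\sin(\varphi-\theta)-\rho'\cos(\varphi-\theta)\bigr)\,\drm z.\label{eq:kernel}
\end{gather}

Suppose that the lifted field $V_\theta$ is not constant. The $z$-components of the vectors in $\Lambda$ are periods of this non-constant continuous function of $z$, so they form a group $L\Z$ with $L>0$. Hence the horizontal vectors in $\Lambda$ form a lattice of rank $2$, and the horizontal translations of $T^3$ form a $2$-torus $H$. The orbits of $H$ are the fibers of
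\[
\zeta:=z/L\colon T^3\longrightarrow\R/\Z,
\]
and they are totally geodesic. Moreover, $\theta(z+L)-\theta(z)$ is a constant in $2\pi\Z$.

\begin{proof}[Proof of Theorem \ref{thm:reeb}]
\emph{Step 1: {\rm(i)} implies {\rm(ii)}.}
By Lemma \ref{lem:convex}, $\drm\alpha=h\,i_X\mu$ with $h$ nowhere zero. If the lift of $X$ were constant, $X^\flat$ would be closed, and $X^\flat\wedge\drm\alpha=h\mu$ would be an exact volume form on $M$, which is impossible. So $X_T=V_\theta$ is not constant, and $H$ is defined.

The average of $\alpha_T$ over $H$ has the form $f_1(z)\,\drm x+f_2(z)\,\drm y+f_3(z)\,\drm z$. The last term is closed and vanishes on $X_T$. Hence, by Lemma \ref{lem:convex}, the horizontal part
\[
\beta:=f_1(z)\,\drm x+f_2(z)\,\drm y
\]
lies in the same set $\mc{C}_\pm$ as $\alpha_T$. In particular, $\beta$ is a contact form with $\beta(X_T)>0$. Writing $\beta=\rho\,\alpha_\varphi$ with $\rho>0$, we see that the geodesic vector field $V_\varphi$ induces the contact structure $\ker\beta$, which is transverse to $X_T$.

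The group $\Gamma$ preserves the horizontal plane, because this plane is spanned by the values of $X_T$. Thus $\Gamma$ normalizes $H$, so it preserves the average of $\alpha_T$, its horizontal part $\beta$, and the unit vector field $V_\varphi$ dual to $\beta/|\beta|$. Therefore $V_\varphi$ descends to a field $Y$ as in (ii). Gray's theorem, applied to the segment from $\alpha_T$ to $\beta$, shows in addition that $\ker\alpha_T$ is isotopic to $\xi_T$ for this $Y$.

\smallskip
\emph{Step 2: any $Y$ as in {\rm(ii)} has the same planes as $X$.}
After changing the sign of $Y$ if necessary, we have $\langle X,Y\rangle>0$. Choose coordinates with $Y_T=V_\varphi$. By \eqref{eq:contact}, $\varphi'$ has no zeros. So $L$ is defined, and
\[
c:=\varphi(z+L)-\varphi(z)\in2\pi\Z\setminus\{0\}.
\]
In particular, $\varphi\colon\R\to\R$ is onto. A non-horizontal plane meets every level of $z$, so it contains two points at which the lift of $Y$ has opposite values. As $\langle X,Y\rangle>0$, the lift of $X$ cannot be constant on such a plane. Hence the planes of $X$ are horizontal too, and $X_T=V_\theta$ in the same coordinates.

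Since $\cos(\varphi-\theta)>0$, we may choose $\theta$ so that
\[
\delta:=\varphi-\theta
\]
takes values in $(-\pi/2,\pi/2)$. Then $\delta$ is $L$-periodic, and $\theta(z+L)-\theta(z)=c$. Thus $X_T$ is not constant, so the planes are determined by $X$, and the same coordinates and the same $\zeta$ serve for every $Y$.

\smallskip
\emph{Step 3: {\rm(ii)} implies {\rm(i)}.}
We keep the notation of Step 2 and rotate $Y_T$ through a constant angle $t$. The inequality $|\delta+t|<\pi/2$ holds everywhere as long as
\[
t_-:=-\frac\pi2-\min\delta\;<\;t\;<\;\frac\pi2-\max\delta=:t_+ .
\]
On this interval, which contains $0$, consider the continuous function
\[
I(t):=\int_0^L|\varphi'(z)|\tan\bigl(\delta(z)+t\bigr)\,\drm z .
\]
As $t\nearrow t_+$, the integrand increases to $|\varphi'|\cot(\max\delta-\delta)$. Near a maximum point $z_0$ of $\delta$ we have $0\leq\max\delta-\delta(z)\leq C|z-z_0|$ for some constant $C$, so this limit has integral $+\infty$. By monotone convergence, $I(t)\to+\infty$. In the same way, $I(t)\to-\infty$ as $t\searrow t_-$. Choose $t$ with $I(t)=0$. Since $\varphi'$ has constant sign, the function
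\[
\rho(z):=\exp\int_0^z\varphi'(s)\tan\bigl(\delta(s)+t\bigr)\,\drm s
\]
is then $L$-periodic. By \eqref{eq:contact}, $\rho\,\alpha_{\varphi+t}$ is a contact form on $T^3$ that is positive on $X_T$, and by \eqref{eq:kernel} we have $i_{X_T}\drm(\rho\,\alpha_{\varphi+t})=0$. So $X_T$ is conformally Reeb for this form. By Lemma \ref{lem:convex}, the same holds for its average over $\Gamma$, which descends to $M$.

\smallskip
\emph{Step 4: the contact structures.}
Let $Y$ be any field as in (ii), with the notation of Step 2. For $s\in[0,1]$ put
\[
\varphi_s(z):=(1-s)\,\varphi(z)+s\,c\,z/L .
\]
Then $\varphi_s(z+L)=\varphi_s(z)+c$, and $\varphi_s'$ has the sign of $c$ everywhere. So the $\alpha_{\varphi_s}$ form a path of contact forms on $T^3$, and by Gray's theorem $\xi_T=\ker\alpha_\varphi$ is isotopic to
\[
\ker\bigl(\sin(c\,\zeta)\,\drm x+\cos(c\,\zeta)\,\drm y\bigr).
\]
By the last sentence of Step 1, so is $\ker\alpha_T$ for any $\alpha$ as in (i). Finally, \eqref{eq:contact} gives
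\[
|\Gamma|\,\vol_X=\int_{T^3}\alpha_\theta\wedge\drm\alpha_\theta=A\int_0^L\theta'(z)\,\drm z=A\,c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:std}]
The form $\alpha\wedge\drm\alpha$ orients the manifold, so Theorem \ref{thm:reeb} applies. Lifting the isotopy to $\R^3$, we may assume that the contact structure is the kernel of $\sin(nz)\,\drm x+\cos(nz)\,\drm y$, where $n=c/L\neq0$. In the global coordinates
\[
x_1=n\bigl(y\sin(nz)-x\cos(nz)\bigr),\qquad y_1=z,\qquad z_1=x\sin(nz)+y\cos(nz)
\]
this form equals $\drm z_1+x_1\,\drm y_1$; compare \cite{bg}.
\end{proof}

\end{document}
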